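\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}
\def\ph{\varphi}
\def\ep{\varepsilon}

\begin{document}

\title[Minimal integer symmetric matrices]{Minimal integer symmetric matrices with an\\ eigenvalue outside a given interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee and Smyth showed that a minimal integer symmetric matrix with an eigenvalue outside $[-2,2]$ has at most $10$ rows. We characterise the intervals containing $[-2,2]$ for which a bound of this kind exists. There is none if the interval, or its negative, contains one of three explicit intervals. Otherwise the large minimal matrices belong to finitely many one-parameter families, and a bound exists unless an endpoint takes an exceptional irrational value. For spectral radius at most $\sqrt\theta+1/\sqrt\theta$, there is a bound precisely when $\theta$ is less than the golden ratio and is not a Pisot number. We also find the rate at which this bound grows near each Pisot number.
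\end{abstract}

\maketitle

\section{Statement of results}

Let $I$ be a compact interval. An integer symmetric matrix \emph{lies in} $I$ if all its eigenvalues belong to $I$. It is \emph{$I$-minimal} if it does not lie in $I$ but all its proper principal submatrices do. Write $N(I)\le\infty$ for the supremum of the orders of the $I$-minimal matrices. By interlacing, lying in $I$ can be tested on principal submatrices of order at most $N(I)$. Also, $N(I)$ is finite exactly when there are only finitely many $I$-minimal matrices of order at least $3$.

The matrices lying in $[-2,2]$ are the \emph{cyclotomic} matrices, classified in \cite{MScyc}. The main theorem of McKee and Smyth \cite{MS} is a catalogue of the $[-2,2]$-minimal matrices, which shows that $N([-2,2])=10$. Taylor \cite{T} and Greaves and Taylor \cite{GT} pursued this work over imaginary quadratic rings. Here we keep the ring $\Z$, let both endpoints move outwards, and ask when such a catalogue still exists.

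Since matrices can be negated, it is enough to consider $I=[-\mu,\lambda]$ with $2\le\mu\le\lambda$. Put
\[
\ph=\tfrac12(1+\sqrt5),\qquad \lambda_*=\sqrt{2+\sqrt5}=\sqrt\ph+1/\sqrt\ph=2.05817\dots,
\]
and let $\mu_1\approx2.0271$ and $\lambda_1\approx2.1739$ be the solutions greater than $2$ of
\[
(\mu_1+1)^2(\mu_1^2-4)=1,\qquad(\lambda_1-1)^2(\lambda_1^2-4)=1 .
\]
We call $I$ \emph{narrow} if it contains none of the three intervals
\[
[-2,\sqrt5\,],\qquad[-\mu_1,\lambda_1],\qquad[-\lambda_*,\lambda_*].
\]

We view matrices as weighted graphs, as explained in the next section. A \emph{rooted} matrix is one with a distinguished vertex. For rooted $B$ and $B'$, let $D_n(B,B')$ be obtained by joining the two roots by a path with $n$ internal vertices. Let $B^\infty$ be obtained by attaching a one-way infinite path to the root of $B$. A \emph{tail eigenvalue} of $B$ is an eigenvalue of $B^\infty$ that has a square-summable eigenvector of infinite support.

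\begin{theorem}\label{T:main}
Let $I=[-\mu,\lambda]$, where $2\le\mu\le\lambda$.
\begin{itemize}
\item[(i)] If $I$ is not narrow, then $N(I)=\infty$.
\item[(ii)] If $I$ is narrow, then there are a constant $C$ and a finite set $\mathcal H$ of rooted matrices with the following property. For every interval $I'$ with $[-2,2]\subseteq I'\subseteq I$, each $I'$-minimal matrix of order greater than $C$ is, up to permutation and switching, of the form $D_n(B,B')$ with $B,B'\in\mathcal H$.
\item[(iii)] For $I'$ as in \textup{(ii)}, we have $N(I')=\infty$ if and only if there is a rooted matrix $B$ such that $B^\infty$ lies in $I'$ and an endpoint of $I'$ is a tail eigenvalue of $B$. In that case $B$ can be chosen from $\mathcal H$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C:main}
If $I$ is narrow, there is a finite set $S$ of irrational algebraic numbers such that $N(I')<\infty$ whenever $[-2,2]\subseteq I'\subseteq I$ and neither endpoint of $I'$ is in $S$. In particular, for rational $\mu$ and $\lambda$, the number $N([-\mu,\lambda])$ is finite if and only if $[-\mu,\lambda]$ is narrow.
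\end{corollary}

When the interval is symmetric, or when only one endpoint moves, we can identify the exceptions exactly. Recall that a \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\begin{theorem}\label{T:Pisot}
Let $\theta\ge1$ and $\rho=\sqrt\theta+1/\sqrt\theta$. The following are equivalent:
\begin{itemize}
\item[(a)] $N([-\rho,\rho])$ is finite;
\item[(b)] $N([-2,\theta+1/\theta])$ is finite;
\item[(c)] $\theta<\ph$, and $\theta$ is not a Pisot number.
\end{itemize}
\end{theorem}

The corresponding questions for graphs were raised by Bussemaker and Neumaier \cite{BN} and answered by Jiang and Polyanskii. For graphs of spectral radius at most $\rho$, they showed \cite{JP1} that finitely many forbidden subgraphs suffice exactly when $\theta<\ph$ and $\rho$ is not one of Hoffman's limit points \cite{Ho} above $2$. These come from the roots of $\theta^k(\theta^2-\theta-1)+1$, which are only some of the Pisot numbers below $\ph$. For graphs and signed graphs with a bound on the least eigenvalue alone, they found the single threshold $-2.0198\dots$ \cite{JP2}.

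The signed graphs of spectral radius at most $\lambda_*$ were classified by Wang, Dong, Hou and Li \cite{WDHL}, and the limit points of spectral radii of signed graphs were found by Belardo and Brunetti \cite{BB}. In view of Lemma \ref{L:near} below, the equivalence of (a) and (c) overlaps with that work, and we claim no novelty for those limit points. The appearance of Pisot numbers as limits attached to graphs goes back to \cite{MSgr}. Our proofs use none of these classifications, and no computer search.

Our last result measures the growth of $N$ near an exceptional value.

\begin{theorem}\label{T:growth}
Let $\theta_0<\ph$ be a Pisot number, and put $L=\log(1/|\theta-\theta_0|)/\log\theta_0$. With $\rho=\sqrt\theta+1/\sqrt\theta$,
\[
N([-\rho,\rho])=\begin{cases}L+O(1)&\text{as $\theta\to\theta_0$ from below,}\\ 2L+O(1)&\text{as $\theta\to\theta_0$ from above.}\end{cases}
\]
\end{theorem}

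Two things are left undone. We do not list the set $S$ for a general narrow interval, and we do not treat intervals that contain no integer translate of $[-2,2]$.

\section{Some definitions}

Unless we say otherwise, matrices are finite, symmetric and integral, and submatrices are principal. The indices of $A=(a_{ij})$ are its \emph{vertices}. A nonzero entry $a_{ij}$ with $i\ne j$ is the weight of an \emph{edge}, and $a_{ii}$ is the \emph{charge} of $i$. A vertex of charge $0$ is \emph{neutral}. A \emph{switching} is a conjugation by a diagonal matrix with entries $\pm1$. The paths used to form $D_n(B,B')$ and $B^\infty$ have neutral vertices and edges of weight $1$. A \emph{geodesic} is a path that is a shortest route between its ends. We write $A\le E$ if no eigenvalue of $A$ exceeds $E$. An infinite matrix satisfies $A\le E$, or lies in $I$, if all its finite submatrices do.

The following link with limit points is in the spirit of \cite{JP1}.

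\begin{lemma}\label{L:near}
For $I=[-\mu,\lambda]$ we have $N(I)=\infty$ if and only if, for every $\eta>0$, some matrix lies in $[-\mu-\eta,\lambda+\eta]$ but not in $I$.
\end{lemma}

\begin{proof}
If $N(I)<\infty$, then only finitely many $I$-minimal matrices lie in $[-\mu-1,\lambda+1]$. So for small $\eta$ none lies in $[-\mu-\eta,\lambda+\eta]$, and every matrix lying in that interval lies in $I$.

Conversely, let $A$ be $I$-minimal of order $n\ge3$, with an eigenvalue $\xi>\lambda$ and unit eigenvector $x$. Choose $i$ with $x_i^2\le1/n$, and put $x'=x-x_ie_i$. Then
\[
(\xi-\lambda)(1-x_i^2)\le x'^{T}(\xi-A)x'=x_i^2(\xi-a_{ii}),
\]
so $\xi-\lambda\le(\lambda+\mu)/(n-2)$. Eigenvalues below $-\mu$ are treated in the same way.
\end{proof}

Let $B$ have root $o$, and let $\nu_B$ be its spectral measure at $o$. This is a probability measure whose moments $(B^j)_{oo}$ are integers. With $\chi$ denoting the characteristic polynomial, put
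\[
G_B(x)=\int\frac{d\nu_B(t)}{x-t}=\frac{\chi_{B-o}(x)}{\chi_B(x)} .
\]
Define $g_B=g_B(E)$ to be $G_B(E)\in(0,\infty]$ if $B\le E$, and $\infty$ otherwise. Equivalently, $g_B$ is the supremum of $2x_o-x^T(E-B)x$ over all vectors $x$. Taking $x$ finitely supported extends the definition to infinite $B$. Schur complements give two standard rules, which pass to infinite matrices by monotone limits.
\begin{itemize}
\item[(G1)] Let $B$ be formed by joining a new root of charge $c$ to the roots of $B_1,\dots,B_r$ by edges of weight $\pm1$. Then $B\le E$ if and only if $\sum g_{B_i}\le E-c$, and in that case $g_B=1/(E-c-\sum g_{B_i})$.
\item[(G2)] The matrix $A$ formed by joining the roots of $B$ and $B'$ by an edge of weight $\pm1$ satisfies $A\le E$ if and only if $g_Bg_{B'}\le1$.
\end{itemize}

Let $B^n$ be $B$ with a path of $n$ new vertices attached to its root, rooted at the far end. The next lemma is a form of Hoffman's method \cite{Ho}.

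\begin{lemma}\label{L:tail}
Let $E=z+1/z$, where $z\ge1$. Then $B^\infty\le E$ if and only if $g_B\le z$. If $g_B<z$, then $g_{B^n}\to1/z$. If $B^\infty\le E$, then $E$ is a tail eigenvalue of $B$ if and only if $z>1$ and $g_B=z$.
\end{lemma}

\begin{proof}
The map $g\mapsto1/(E-g)$ fixes $z$ and $1/z$, and its iterates take every $g<z$ to the limit $1/z$. This gives the second claim. It also shows that a one-way infinite path has $g=1/z$, so the first claim follows from (G2). A square-summable eigenvector of infinite support can be scaled to equal $(1,z^{-1},z^{-2},\dots)$ on the path, with $z>1$. The remaining conditions on its restriction $x$ to $B$ are $(E-B)x=e_o$ and $x_o=z$. These can be met exactly when $g_B=z$.
\end{proof}

\section{Long geodesics and narrow intervals}\label{S:geo}

In this section $I$ is narrow, so that $I\subset(-\lambda_*,\sqrt5)$. In a matrix lying in $I$, the squares of the entries of any row sum to at most $4$.

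\subsection{Infinite paths}

\begin{lemma}\label{L:line}
If a two-way infinite path, with arbitrary charges and edge weights, lies in $I$, then its vertices are neutral and its edges have weight $\pm1$.
\end{lemma}

\begin{proof}
By the bound on rows, the weights are $\pm1$ and the charges are $0$ or $\pm1$. We write the charges as $0,+,-$. Consider the half-line $B$ that starts at a given vertex and runs in a given direction, and put $g=g_B(\sqrt5)$ and $h=g_{-B}(\lambda_*)$. If the vertex has charge $c$, and $g',h'$ are the values at the next vertex, then
\[
g=\frac1{\sqrt5-c-g'},\qquad h=\frac1{\lambda_*+c-h'},
\]
with positive denominators. As $\lambda<\sqrt5$, rule (G2) shows that the values of $g$ on two complementary half-lines have product strictly less than $1$.

We always have $g>0.3$, so $g>1$ at a $+$. Hence no two $+$ are adjacent. Next, $h>0.326$ always. So $h>0.577$ at a $0$ or $-$, and therefore $h>0.403$ at a $+$. Repeating the argument gives
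\[
h>0.604\text{ at a }0,\qquad h>0.407\text{ at a }+,\qquad h>1.535\text{ at a }-.
\]

By (G1), the values of $h$ at the two neighbours of a $-$, directed away from it, sum to at most $\lambda_*-1$. So both are less than $0.652$, neither neighbour is a $-$, and at least one is a $+$. If $h<0.652$ at a $0$, then the next value is less than $0.525$, so the next vertex is a $+$. If $h<0.652$ at a $+$, then the next two values are less than $1.525$ and $1.403$, so neither of the next two vertices is a $-$. The sequence of charges therefore splits into disjoint blocks of the forms
\[
(0),\quad(+),\quad(+,-,+),\quad(+,-,0,+),\quad(+,0,-,+).
\]

In the recurrence for $g$, which is increasing in $g'$, a $+$ takes $1/\ph$ to $\ph$, a $-$ takes $\ph$ to $1/\ph$, and a $0$ fixes both numbers. Every half-line made of whole blocks has $g\ge1/\ph$, since either it is entirely neutral or its first charged vertex is a $+$. Hence such a half-line has $g\ge\ph$ if it begins with a block other than $(0)$. Its complement has $g\ge1/\ph$, which is a contradiction. So all blocks are $(0)$.
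\end{proof}

Given a path $\cdots v_{i-1}v_iv_{i+1}\cdots$, a \emph{twin} of $v_i$ is a neutral vertex $w$ off the path whose only neighbours on the path are $v_{i\pm1}$, and for which the weights round the cycle $v_{i-1}v_iv_{i+1}w$ have product $-1$.

\begin{lemma}\label{L:twin}
Suppose that a matrix lying in $I$ consists of a two-way infinite path and a further vertex $w$. Suppose that $w$ has at least one neighbour, and that its neighbours are among three consecutive vertices of the path. Then $w$ is a twin.
\end{lemma}

\begin{proof}
By Lemma \ref{L:line} we may take the path to be neutral, with weights $1$. Let $w$ have charge $c$ and be joined to the three vertices with weights $p_1,p_2,p_3$. All four numbers are $0$ or $\pm1$. The resolvent of the path at $\sqrt5$ has entries $\ph^{-|i-j|}$. Taking Schur complements at $\sqrt5$ and at $-\sqrt5$ gives
\[
p_1^2+p_2^2+p_3^2+2p_1p_3\ph^{-2}+\bigl|2p_2(p_1+p_3)\ph^{-1}+c\bigr|<\sqrt5 .
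\]
Since $3-2\ph^{-2}=1+2\ph^{-1}=\sqrt5$, this rules out three neighbours, and two adjacent neighbours. For two nonadjacent neighbours it forces $p_1p_3=-1$ and $c=0$.

If $w$ has one neighbour, then by (G1) the matrix is $\le E$ if and only if $E\ge2$ and $(E-c)\sqrt{E^2-4}\ge1$. The least interval in which it lies is then $[-\lambda_*,\lambda_*]$, $[-\mu_1,\lambda_1]$ or $[-\lambda_1,\mu_1]$, for $c=0,1,-1$ respectively. None of these is contained in $I$.
\end{proof}

\subsection{Columns}

A geodesic has no chords, and the neighbours on it of any other vertex are among three consecutive vertices. Entries are bounded, so K\"onig's lemma turns Lemmas \ref{L:line} and \ref{L:twin} into the following finite statement. There is an $R\ge4$ such that, if all submatrices of $A$ of order at most $2R+2$ lie in $I$ and $v_{-R}\cdots v_R$ is a geodesic of $A$, then
\begin{equation}\label{E:local}
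\parbox{0.8\textwidth}{$v_0$ is neutral, its edges have weight $\pm1$, and each of its neighbours off the geodesic is a twin of $v_{-1}$ or of $v_1$.}
\end{equation}
Take such an $A$, and put $r=R+4$. Call a vertex $v_i$ of a path or cycle $P$ \emph{deep} if $v_{i-r}\cdots v_{i+r}$ is a geodesic of $A$. Following \cite{MS}, we group vertices into \emph{columns}: $V_i$ consists of $v_i$ and its twins.

\begin{lemma}\label{L:columns}
Let $v_i$ be deep. Then $V_i$ consists of one or two neutral vertices, and the neighbours of each are exactly the vertices of $V_{i-1}\cup V_{i+1}$. Switch so that the nearby edges of $P$ have weight $1$, and each twin has weight $1$ to its left neighbour on $P$. Then the block of $A$ joining $V_i$ to $V_{i+1}$ is $\mathbf r_i\mathbf l_{i+1}^T$, where $\mathbf l_j=\mathbf r_j=(1)$ if $|V_j|=1$, while $\mathbf l_j=(1,1)^T$ and $\mathbf r_j=(1,-1)^T$ if $|V_j|=2$.
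\end{lemma}

\begin{proof}
The claims about $v_i$ follow from \eqref{E:local}. If $w$ is a twin of $v_i$, then replacing $v_i$ by $w$ gives another geodesic $P'$, to which \eqref{E:local} also applies. A second twin of $v_i$ would make a $4$-cycle of product $+1$ with $P'$, so there is none.

A neighbour $w'$ of $w$ off $P'$ is a twin, for $P'$, of $v_{i+1}$ say. It is adjacent to $v_{i+2}$ but not to $v_{i+4}$, so it is a twin of $v_{i+1}$ for $P$ too. Exchanging $P$ and $P'$ shows that every twin of $v_{i\pm1}$ is adjacent to $w$. Finally, the cycle $wv_{i+1}v_{i+2}w'$ has product $-1$, so $ww'$ has weight $-1$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

We begin with narrow intervals. Two of the three cases of (i) are then deduced from a theorem of Shearer. The third, in which both endpoints have to be controlled at once, occupies \S\S\ref{SS:combs}--\ref{SS:both}.

\subsection{Narrow intervals}

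Let $I$ be narrow, let $[-2,2]\subseteq I'\subseteq I$, and let $A$ be $I'$-minimal of order greater than $2R+2$. Then Section \ref{S:geo} applies to $A$. The matrix $A$ is connected, and each vertex has at most four neighbours. So if its order exceeds a suitable constant $C$, its diameter $d$ is at least $6r$. Take a geodesic $v_0\cdots v_d$, with columns $V_r,\dots,V_{d-r}$. After deleting the columns $V_i$ with $r<i<d-r$, every remaining vertex is still joined by a path to $V_r$ or to $V_{d-r}$.

Suppose first that $V_r$ is still joined to $V_{d-r}$. Then some closed walk in $A$ passes between $V_r$ and $V_{r+1}$ an odd number of times. Let $Z$ be a shortest such walk. It passes between every two consecutive columns, so its length is at least $d-2r\ge4r$. A shortcut between two of its vertices would split it into two shorter closed walks, one of them with the same parity property. Hence $Z$ is a cycle all of whose vertices are deep. By Lemma \ref{L:columns} its columns make up the whole of $A$. For any vector $x$, with part $x_i$ on the $i$th column of $Z$,
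\[
|x^TAx|\le2\sum_i|\mathbf r_i\cdot x_i|\,|\mathbf l_{i+1}\cdot x_{i+1}|\le\sum_i\bigl((\mathbf r_i\cdot x_i)^2+(\mathbf l_i\cdot x_i)^2\bigr)=2|x|^2 .
\]
So $A$ is cyclotomic, which is impossible.

The remaining vertices therefore fall into a left part and a right part. Any path from the left part to $v_d$ passes through $V_r$, which is at distance $d-r$ from $v_d$. So the left part is within distance $r$ of $V_r$, and has bounded order. The same holds for the right part.

Suppose that $|V_i|=2$ for some $i$ with $r<i<d-r$. Using the orthonormal basis $\mathbf l_i/\sqrt2$, $\mathbf r_i/\sqrt2$ on $V_i$ splits $A$ as a direct sum $A_1\oplus A_2$ of real matrices. Here $A_1\oplus(0)$ is similar to the submatrix of $A$ on $V_i$ and everything to its left, and $A_2\oplus(0)$ to the submatrix on $V_i$ and everything to its right. Both lie in $I'$, so $A$ does too, which is again impossible. Thus, after switching, $A=D_n(B,B')$, where $B$ and $B'$ lie in $I$ and have bounded order. This proves (ii).

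Now suppose that $N(I')=\infty$. Then for some fixed $B,B'\in\mathcal H$ and infinitely many $n$, the matrix $D_n(B,B')$ is $I'$-minimal and has an eigenvalue beyond the same endpoint. Negating everything if necessary, let this be the upper endpoint $E=z+1/z$. By minimality $B^\infty$ and $B'^\infty$ lie in $I'$, so $g_{B^n},g_{B'}\le z$. By (G2) we have $g_{B^n}g_{B'}>1$ for these $n$, so $z>1$. If both $g_B<z$ and $g_{B'}<z$, then $g_{B^n}g_{B'}\to g_{B'}/z<1$. Hence one of them equals $z$, and $E$ is a tail eigenvalue by Lemma \ref{L:tail}.

Conversely, let $B^\infty$ lie in $I'$, and let the upper endpoint, say, be a tail eigenvalue. Then $g_{B^n}g_B=z^2>1$, so $D_n(B,B)$ does not lie in $I'$. Each of its connected submatrices of order at most $n$ is a submatrix of $B^\infty$. So $N(I')>n$ for every $n$, which proves (iii).

For Corollary \ref{C:main}, the equation $g_B=z$ gives $z\chi_B(z+1/z)=\chi_{B-o}(z+1/z)$. Each $B$ with $\pm B\in\mathcal H$ therefore yields finitely many $z$, all of them algebraic integers. Those that concern us lie in $(1,\ph)$, so are irrational. If $E$ were rational, then $x^2-Ex+1$ would be the minimal polynomial of $z$, making $E$ an integer in $(2,\sqrt5)$. This proves the first statement of the corollary. The second will follow from (i).

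\subsection{The cases $\mu\ge\lambda_*$ and $\lambda\ge\sqrt5$}

Shearer \cite{Sh} proved that the spectral radii of trees are dense in $[\lambda_*,\infty)$. The spectrum of a tree is symmetric about $0$. If $\mu\ge\lambda_*$, apply Lemma \ref{L:near} to trees whose spectral radii decrease to $\mu$. If $\lambda\ge\sqrt5$, apply it to the matrices $T^2-2$, where $T$ runs through trees whose spectral radii decrease to $\sqrt{\lambda+2}\ge\lambda_*$. In both cases $N(I)=\infty$.

\subsection{Combs}\label{SS:combs}

It remains to prove (i) when
\[
\mu_1\le\mu<\lambda_*,\qquad\lambda_1\le\lambda<\sqrt5 .
\]
A \emph{word} is a sequence $w=(n_1,\dots,n_m)$ of positive integers, with $m\ge0$. Its \emph{comb} is a two-way infinite neutral path carrying $m+1$ pendant vertices of charge $1$, the \emph{teeth}, attached at successive distances $n_1,\dots,n_m$. All weights are $1$.

There are two \emph{sides} to consider. A word with comb $A$ is \emph{good on side $+$} if $A\le\lambda$, and \emph{good on side $-$} if $-A\le\mu$. Otherwise it is \emph{bad} on that side. Subwords, meaning blocks of consecutive letters, of good words are good. Since $I$-minimal matrices are connected, it is enough to prove that
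\begin{equation}\label{E:goal}
\parbox{0.8\textwidth}{for every $\ell$ there is a word that is bad on some side, but whose subwords of sum at most $\ell$ are good on both sides.}
\end{equation}

On side $+$ put $E=\lambda$, and on side $-$ put $E=\mu$. On side $\pm$ define $z>1$ and further quantities by
\[
E=z+\frac1z,\quad\sigma=\frac1{(E\mp1)(z-1/z)},\quad\ep=1-\sigma,\quad W=\sigma(z^2-1)=\frac{z^2}{z^2\mp z+1},\quad U=\frac W{1+W}.
\]
Our hypotheses give $\sigma\le1$, so the empty word is good on both sides. If $\sigma=1$ on some side, then equality holds in (G1) at the foot of a single tooth, and a second tooth makes the comb bad. The word $(\ell+1)$ then proves \eqref{E:goal}. So assume that $\ep>0$ on both sides. The quantities above are monotonic in $E$ on the ranges considered, and their values at the ends of these ranges give
\begin{equation}\label{E:num}
\begin{aligned}
&\text{side }-:&&\sigma>0.67,\quad z^2<1.62,\quad U<0.3;\\
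&\text{side }+:&&\sigma>0.809,\quad2.288<z^2<2.62,\quad1.288<W<1.3091,\quad0.5<U<0.567 .
\end{aligned}
\end{equation}

Fix a side. For the part of the comb lying weakly to the right of a given path vertex, and rooted there, write $g=1/z+(z-1/z)X$. Thus $X=0$ beyond the last tooth. By (G1), moving one vertex to the left changes $X$ to $X'$, where
\[
1/X'-1=z^2(1/e-1).
\]
Here $e=X+\sigma$ if the new vertex carries a tooth, and $e=X$ if not. Write $X=\ep u$ just to the right of a tooth. If the previous tooth is at distance $n$, the corresponding number for that tooth is $F_n(u)$, where
\begin{equation}\label{E:F}
H(F_n(u))\,H(1-u)=c_n,\qquad H(u)=1/u-\ep,\qquad c_n=\ep^2z^{2n}.
\end{equation}
Explicitly,
\[
F_n(u)=\frac{\sigma+\ep u}{c_n(1-u)+\ep(\sigma+\ep u)} .
\]
This is an increasing convex M\"obius map on $[0,1]$, with $F_n(1)=1/\ep>1$.

The \emph{value} of $w$ is $u(w)=F_{n_1}\circ\dots\circ F_{n_m}(0)$, taken to be $\infty$ if some argument exceeds $1$. Applying (G1) at the foot of a tooth shows that
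\begin{equation}\label{E:join}
\text{the reverse of $w'$, followed by $w$, is good}\iff u(w')+u(w)\le1 .
\end{equation}
In particular, $w$ is good if and only if $u(w)\le1$. If the sum in \eqref{E:join} is $1+\eta$ on side $+$, with $\eta>0$ small, then the comb is $\le\lambda+\eta$. Indeed, lowering one diagonal entry by $(z-1/z)\ep\eta\le\eta$ makes it $\le\lambda$.

With $y=u/(1-u)$ we have $H(u)H(1-u)=(\sigma+1/y)(\sigma+y)$, which is least at $u=1/2$. On side $+$, let $k$ be the least integer with $c_k\ge(1+\sigma)^2$. Then $k\ge2$, and $F_n$ has a fixed point in $[0,1]$ exactly when $n\ge k$. Put $\alpha=F_{k-1}(0)$, again on side $+$.

\subsection{Greedy expansions}

We use a version of Shearer's greedy construction \cite{Sh}. From \eqref{E:F} we get $F_n(U)=F_{n-1}(0)$, and $F_0(0)>1$ because $\sigma>1/2$. So the intervals $F_n([0,U))$, for $n\ge1$, are disjoint, occur in decreasing order, and cover $(0,1]$. Any $t\in[0,1]$ can therefore be developed as
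\[
t=F_{n_1}(t_1),\quad t_1=F_{n_2}(t_2),\quad\dots,\qquad t_i\in[0,U),
\]
stopping if $0$ is reached. We call $(n_1,n_2,\dots)$ the \emph{expansion} of $t$. Its initial segments have values at most $t$. Call a word \emph{reduced} if it and all its final segments have value less than $U$. Then every $(n_2,\dots,n_j)$ is reduced.

\begin{lemma}\label{L:shrink}
Let $J_0,J_1,\dots$ be intervals such that $J_i\subset[0,U)$ and $J_{i-1}=F_{n_i}(J_i)$ for all $i\ge1$. Then $J_0$ is a point if either
\begin{itemize}
\item[(a)] $J_i\subset[0,1/2]$ for all $i\ge1$, or
\item[(b)] the side is $+$, and $\alpha<1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa(u)=u(1-\ep u)$, which increases on $[0,1]$, and let $m$ be the measure $du/\kappa(u)=-d\log H(u)$. By \eqref{E:F},
\[
m(J_{i-1})=m(1-J_i)\le m([1-U,1])=\log z^2 .
\]
Suppose that $m(J_0)>0$. We shall show that $m(J_i)\to\infty$, a contradiction. Put $\omega(u)=\kappa(1-u)/\kappa(u)$. This function is strictly decreasing, with $\omega(1/2)=1$.

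In case (a), $m(J_i)-m(J_{i-1})=\int_{J_i}(1-1/\omega)\,dm\ge0$, so $m(J_i)\ge m(J_0)$. Outside a neighbourhood of $1/2$ of measure $m(J_0)/2$, the integrand is bounded away from $0$. Hence so are the increments.

In case (b), let $t_i\in J_i$ correspond to $t\in J_0$. Then
\[
m(J_j)=\int_{J_0}\omega(t_1)\cdots\omega(t_j)\,dm(t).
\]
Cut the sequence $t_1,t_2,\dots$ into runs, making a cut after each term less than $\alpha$. The function $F_{k-1}(u)-u$ has a positive minimum on $[0,1]$. In particular $[\alpha,U)\subset F_{k-1}([0,U))$. So a run $s_1,\dots,s_l$ satisfies $s_i=F_{k-1}(s_{i+1})$, is decreasing, and has bounded length. It suffices to show that the product of $\omega$ over a run exceeds a fixed number greater than $1$. For $l=1$ we can use $\omega(\alpha)$.

Let $l\ge2$. We claim that $s_l<0.43$. Otherwise $\alpha>0.43$ and $s_2\ge0.43$, and then \eqref{E:num} gives the contradiction
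\[
2.4<H(0.57)^2<H(s_1)H(1-s_2)=c_{k-1}=H(\alpha)H(1)<1/0.43<2.4 .
\]
By the symmetry of \eqref{E:F}, the numbers $s_i'=1-s_{l+1-i}$ also satisfy $s'_i=F_{k-1}(s'_{i+1})$. Since $s'_1>0.57$ and $s_1<0.567$, we have $s_i'>s_i$ for every $i$. Hence
\[
\prod_i\omega(s_i)=\prod_i\frac{\kappa(s'_i)}{\kappa(s_i)}>\frac{\kappa(0.57)}{\kappa(0.567)}>1.\qedhere
\]
\end{proof}

Call side $-$ \emph{exact}, and call side $+$ \emph{exact} if $\alpha<1/2$. On an exact side, the values of the initial segments of the expansion of $t$ reach $t$ or tend to $t$. To see this for an infinite expansion, let $t_i^*=\lim_j u(n_{i+1},\dots,n_j)$ and $t_0=t$, and apply Lemma \ref{L:shrink} to $J_i=[t_i^*,t_i]$.

\subsection{A sum of Cantor sets}

When side $+$ is not exact, we use an idea of Hall \cite{Ha}, in the form of Newhouse's gap lemma (\cite{N}; see also \cite[Chapter 4]{PT}). Suppose that each of two Cantor sets is built by repeatedly removing an open gap from a closed interval, and that both retained pieces are always longer than the gap by a fixed factor greater than $1$. The gap lemma implies that the two sets meet, provided that their convex hulls overlap and neither hull contains the other.

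\begin{lemma}\label{L:Cantor}
Suppose that $\alpha\ge1/2$. For every $\ell$ there is a word, having one letter $k-1$ and all others at least $k$, that is bad on side $+$ while its subwords of sum at most $\ell$ are good on side $+$.
\end{lemma}

\begin{proof}
We work on side $+$. Let $p\le1/2$ and $1-p$ be the fixed points of $F_k$, and put $y=p/(1-p)\le1$. As $\alpha\ge1/2$,
\[
(\sigma+1/y)(\sigma+y)=c_k=z^2H(1)H(\alpha)\le(\sigma+W)(1+\sigma).
\]
So $y+1/y\le1+W+(W-1)/\sigma<2.7$, and $y>0.44$.

We subdivide $[0,p]=[0,F_k(p)]$ as follows. Let $n\ge k$, and let $\Phi$ be a composite, possibly empty, of maps $F_j$ with $j\ge k$. From $\Phi([0,F_n(p)])$ remove the gap $\Phi((F_{n+1}(p),F_n(0)))$. This leaves $\Phi([0,F_{n+1}(p)])$ and $\Phi F_n([0,p])$, which have the same form. Nested sequences of these intervals shrink to points, by Lemma \ref{L:shrink}(a) and because $F_n(p)\to0$. We obtain a Cantor set $K$, each point of which is a limit from below of values of words with all letters at least $k$. The set $K'=F_{k-1}(K)$ is built in the same way, with $F_{k-1}\Phi$ in place of $\Phi$, and the following estimates apply to both sets.

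The four endpoints involved in a subdivision are the images of
\[
0,\qquad(\sigma+y)/z^2,\qquad\sigma,\qquad\sigma+y
\]
under the M\"obius map $\psi(x)=\Phi(x/(c_n+\ep x))$. The middle two of these numbers differ by $(W-y)/z^2$. The map $\psi$ has no pole in $[0,\sigma+1/y]$, because there $x/(c_n+\ep x)\le1-p$, and each $F_j$ with $j\ge k$ maps $[0,1-p]$ into itself. So the ratio of the left piece to the gap is at least
\[
\frac{\sigma+y}{W-y}\Bigl(1-\frac\sigma{\sigma+1/y}\Bigr)=\frac{\sigma+y}{1+\sigma y}\cdot\frac1{W-y}>\frac{0.91}{0.87}>1.04 .
\]
Since $\Phi$ is convex, the ratio of the right piece to the gap is at least
\[
\frac{z^2y}{W-y}\cdot\frac{c_k}{c_k+\ep(\sigma+y)}=\frac{z^2y}{W-y}\,(1-\ep p)>\frac{2.288\cdot0.44}{0.87}\cdot0.9>1.04 .
\]

The hull of $K'$ is $[\alpha,\beta]$, where $\beta=F_{k-1}(p)$. We have $\alpha<1$, since $c_{k-1}\ge(1+\sigma)^2/z^2>\sigma^2$. We have $\beta>1-p$, since $H(\beta)=H(p)/z^2$ and $1/y<2.28<W+z^2y$. Moreover $\alpha\le1-p$ if and only if $\beta\le1$, as both say that $c_{k-1}\ge H(1)H(1-p)$. Hence, for all small $\eta>0$, the hulls of $K'$ and $1+\eta-K$ overlap and neither contains the other. By the gap lemma, $1+\eta\in K'+K$.

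Approximating from below and using \eqref{E:join}, we get a bad word of the required shape whose comb is $\le\lambda+\eta$. There are only finitely many words of sum at most $\ell$, so for small enough $\eta$ no bad one can occur as a subword.
\end{proof}

\subsection{The two sides together}\label{SS:both}

As with $\beta$-expansions \cite{Pa}, the values of words whose proper final segments are reduced are ordered lexicographically. A smaller letter gives a larger value, and the empty word has the least value. This order does not depend on the side.

It follows that the sides can be named $s$ and $s'$ so that \emph{every word reduced on $s$ is reduced on $s'$}. For otherwise take a shortest word $w$ that is reduced on side $-$ only, and a shortest word $w'$ that is reduced on side $+$ only. Their proper final segments are reduced on both sides. Yet $u(w)<U\le u(w')$ on side $-$, and $u(w')<U\le u(w)$ on side $+$.

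We also note that \eqref{E:goal} holds if there is a finite or infinite sequence whose initial segments are good on both sides, with values on one side that reach $1$ or tend to $1$. Indeed $F_{\ell+1}(1)>1$, so we can put the letter $\ell+1$ in front of a suitable initial segment.

There are now three cases.

\emph{Case 1: every word good on $s'$ is good on $s$.} If $s'$ is exact, use the expansion of $1$ on $s'$. If not, use Lemma \ref{L:Cantor}.

\emph{Case 2: $s$ is exact, and some word is good on $s'$ but bad on $s$.} Let $(n_1,\dots,n_m)$ be a shortest such word. Then $(n_1,\dots,n_{m-1})$ is good on $s$. So on side $s$ there is, by continuity, a $t\in[0,1]$ with
\[
t<F_{n_m}(0),\qquad F_{n_1}\circ\dots\circ F_{n_{m-1}}(t)=1 .
\]
Replace $n_m$ by the expansion of $t$. On side $s$ the initial segments of the new sequence are good, and their values reach $1$ or tend to $1$. A nonempty initial segment of the expansion consists of a letter $n>n_m$ followed by a word that is reduced on $s$, and hence on $s'$. So on side $s'$ its value is less than $F_n(U)=F_{n-1}(0)\le F_{n_m}(0)$. The initial segments of the new sequence are therefore good on $s'$ as well.

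\emph{Case 3: $s$ is not exact.} Then $s$ is side $+$ and $\alpha\ge1/2$. Words with all letters at least $k$ have values at most $p<U$ on side $+$, so they are reduced on both sides. On side $-$, any such word $w$ therefore has $u(w)<0.3$, and
\[
H\bigl(u(k-1,w)\bigr)=H\bigl(u(k,w)\bigr)/z^2>H(0.3)/1.62>H(0.7).
\]
So $u(k-1,w)<0.7$. By \eqref{E:join}, the words supplied by Lemma \ref{L:Cantor} are good on side $-$.

In every case \eqref{E:goal} holds. This completes the proofs of Theorem \ref{T:main} and Corollary \ref{C:main}.

\section{The rooted matrices that give small Pisot numbers}

Dufresnoy and Pisot \cite{DP} proved that the Pisot numbers less than $\ph$ are exactly the roots greater than $1$ of the polynomials
\[
\theta^k(\theta^2-\theta-1)+1\ \ (k\ge2),\qquad\theta^{n+1}(\theta^2-\theta-1)+\theta^2-1\ \ (n\ge1),
\]
and $\theta^6-2\theta^5+\theta^4-\theta^2+\theta-1$. Each polynomial has just one such root. We first realise these numbers by signed graphs, and then show that no others arise.

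\subsection{The examples}

For a finitely supported probability measure $\nu$ that is symmetric about $0$, there is a continued fraction
\[
G(x)=\int\frac{d\nu(t)}{x-t}=G_0(x),\qquad G_{j-1}(x)=\frac1{x-a_jG_j(x)}\quad(1\le j\le m),\qquad G_m(x)=\frac1x,
\]
with all $a_j>0$. We call $(a_1,\dots,a_m)$ the \emph{sequence} of $\nu$, and put $a_{m+1}=0$. Let
\[
\mathbf p_M=\Bigl(\frac21,\frac12,\frac32,\frac23,\dots,\frac M{M-1},\frac{M-1}M\Bigr),
\]
with $\mathbf p_1$ empty.

Let $P_k$ be the path $p_{-1}p_0p_1\cdots p_k$, rooted at $p_0$. Define vectors $d_1=p_{-1}$ and $d_{M+1}=p_{2M-1}-d_M$, so that $d_M$ has $M$ nonzero entries, each $\pm1$. Form $Q_n$ from $P_2$ by adding a path of $n\ge1$ vertices, one end $w$ of which is joined to $P_2$ with weights given by $d_2=p_1-p_{-1}$. Form $Y$ from $P_4$ by adding one vertex $w$, joined with weights given by $d_3=p_3-p_1+p_{-1}$. These are bipartite signed graphs with neutral vertices. Their sequences are shown in Table \ref{Ta:heads}.

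\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Rooted graph&Sequence&Polynomial in $\theta$\\ \hline
$P_k$, $k=2M-1\ge1$&$\mathbf p_M,\ 1+\frac1M$&$\theta^k(\theta^2-\theta-1)+1$\\
$P_k$, $k=2M-2\ge2$&$\mathbf p_M,\ \frac1M$&$\theta^k(\theta^2-\theta-1)+1$\\
$Q_n$&$\mathbf p_2,\ \frac12,\ 2$, then $n-1$ ones&$\theta^{n+1}(\theta^2-\theta-1)+\theta^2-1$\\
$Y$&$\mathbf p_3,\ \frac13,\ 3$&$\theta^6-2\theta^5+\theta^4-\theta^2+\theta-1$
\end{tabular}
\vspace*{1ex}
\caption{For $z>1$ and $\theta=z^2$, we have $G(z+1/z)=z$ exactly when the polynomial vanishes.}\label{Ta:heads}
\end{center}
\end{table}

To check the sequences, let $A$ be the matrix of $P_k$, and put $f_M=p_{2M-1}+d_M/M$. Then, reading $p_j=0$ for $j>k$,
\[
Ap_0=f_1,\qquad Af_M=p_{2M}+\tfrac{M+1}Mp_{2M-2}\ \ (2M-1\le k),\qquad Ap_{2M}=f_{M+1}+\tfrac M{M+1}f_M\ \ (2M\le k).
\]
If $k=2M-2$, the last relation is $Af_M=\frac1Mp_{2M-2}$. The vector $d_M$ is orthogonal to $f_1,\dots,f_{M-1}$. So adding $w$ merely changes this last relation to $Af_M=w+\frac1Mp_{2M-2}$, while $Aw$ is $Mf_M$ plus the next vertex of the added path, if any. The coefficients of these three-term recurrences among orthogonal vectors are the $a_j$. For $Q_n$ and $Y$ the vectors form a basis, so every eigenvalue is a pole of $G$.

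To check the polynomials, put $x=z+1/z$. A path of $k$ vertices rooted at an end has $G$ equal to $\gamma_k=z(\theta^k-1)/(\theta^{k+1}-1)$. For $P_k$, the equation $G=z$ reads $1/x+\gamma_k=z$. For $Q_n$ and $Y$ it reads $G_2=2(z-1/z)$, where respectively
\[
\frac1{G_2}=x-\frac1{2(x-2\gamma_n)}=x-\frac{\theta^{n+1}-1}{2(z-1/z)(\theta^{n+1}+1)},\qquad G_2=\frac{x^4-4x^2+2}{x^5-\frac{11}2x^3+7x}.
\]
Clearing denominators gives the last column.

\subsection{Completeness of the list}

The next argument bounds one integer parameter at a time, much as Dufresnoy and Pisot did for Taylor coefficients.

\begin{lemma}\label{L:moments}
Let $\nu$ be a finitely supported symmetric probability measure on $(-\lambda_*,\lambda_*)$ with integer moments and $G(\lambda_*)<\sqrt\ph$. After its initial ones are removed, the sequence of $\nu$ is either empty or in Table \ref{Ta:heads}.
\end{lemma}

\begin{proof}
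The numbers $\Gamma_j=\lambda_*G_j(\lambda_*)$ are positive, by interlacing. Since $\lambda_*^2=\ph^3$, they satisfy $1/\Gamma_{j-1}=1-a_j\Gamma_j/\ph^3$, so are at least $1$. From $\Gamma_0<\ph^2$ we get by induction
\[
a_j\le a_j\Gamma_j<b_j,\qquad\text{where}\quad b_1=\ph^2,\quad b_{j+1}=\ph^3(1-a_j/b_j).
\]
Next, the $2j$th moment of $\nu$ is $a_1\cdots a_j$ plus a polynomial in $a_1,\dots,a_{j-1}$. So if another sequence with integer moments begins $a_1,\dots,a_{j-1},a_j'$, then
\[
a_1\cdots a_{j-1}(a_j-a_j')\in\Z .
\]
For comparison we may use any string of ones, alone or followed by a sequence from Table \ref{Ta:heads}. These belong to paths and to the integer matrices $B^n$.

Initial ones leave the bound equal to $\ph^2$. Ignoring them, induction gives the following possibilities for the next term, where $0$ means that the sequence stops.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|l}
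\text{Sequence so far}&\text{Next bound}&\text{Next term is in}&\text{Next term}\\ \hline
\text{empty}&\ph+1&\Z&0,\ 1,\ 2\\
\mathbf p_M,\ 1+\frac1M\quad(M\ge1)&\ph^2M/(M\ph+1)&\frac M{M+1}\Z&0,\ \frac M{M+1}\\
\mathbf p_M\quad(M\ge2)&\ph+\frac1M&\frac1M+\Z&\frac1M,\ 1+\frac1M\\
\mathbf p_M,\ \frac1M\quad(M\ge2)&\ph^4M/(M\ph+1)&M\Z&0,\text{ or $M$ if }M\le3\\
\mathbf p_2,\ \frac12,\ 2,\text{ then any ones}&\ph&\Z&0,\ 1\\
\mathbf p_3,\ \frac13,\ 3&\ph-1&\Z&0
\end{array}
\]
The sequences that stop are those claimed.
\end{proof}

\subsection{Proof of Theorem \ref{T:Pisot}}

Put $\lambda=\theta+1/\theta=\rho^2-2$. If $\theta\ge\ph$, then $\rho\ge\lambda_*$ and $\lambda\ge\sqrt5$, so (a), (b) and (c) all fail. Let $\theta<\ph$, so that both intervals are narrow.

Suppose that $\theta$ is a Pisot number. Then some $B$ in Table \ref{Ta:heads} has $G_B(\rho)=\sqrt\theta$. All eigenvalues of $B$ are less than $\rho$. This is clear for the path $P_k$. For $Q_n$ and $Y$, an eigenvalue at least $\rho$ would be a pole of $G_B$. Beyond the largest pole there would be another solution of $G_B(z+1/z)=z$, giving the polynomial a second root greater than $1$. Hence $g_B(\rho)=\sqrt\theta$. As $B$ is bipartite, Lemma \ref{L:tail} shows that $B^\infty$ lies in $[-\rho,\rho]$ and that $\rho$ is a tail eigenvalue. So $N([-\rho,\rho])=\infty$.

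If $N([-\rho,\rho])=\infty$, then $N([-2,\lambda])=\infty$, by Lemma \ref{L:near} and the map $A\mapsto A^2-2$.

Finally, let $N([-2,\lambda])=\infty$. By Theorem \ref{T:main}(iii) and Lemma \ref{L:tail}, we have $\theta>1$, and some rooted $B$ lying in $[-2,\lambda]$ satisfies
\[
\int\frac{d\nu_B(t)}{\lambda-t}=\theta,\qquad\int\frac{d\nu_B(t)}{2+t}\le1 .
\]
Define a symmetric probability measure $\nu$ by sharing the mass $d\nu_B(t)/(2+t)$ equally between $\pm\sqrt{2+t}$, and placing the remaining mass at $0$. It is supported in $(-\rho,\rho)$. For $j\ge1$ its $2j$th moment is the integer $((B+2)^{j-1})_{oo}$. Also
\[
G(x)=\frac{1+G_B(x^2-2)}x,\qquad\text{so}\qquad G(\lambda_*)<G(\rho)=\frac{1+\theta}\rho=\sqrt\theta<\sqrt\ph .
\]
Thus Lemma \ref{L:moments} applies. Removing an initial one does not affect the equation $G(z+1/z)=z$. This equation has no solution $z>1$ for the empty sequence or for $P_1$. So $\theta$ is a root of one of the polynomials of Dufresnoy and Pisot, and is a Pisot number. \qed

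\section{Minimal matrices near a Pisot number}

We now prove Theorem \ref{T:growth}. Put $z=\sqrt\theta$, and let $z_0,\rho_0$ correspond to $\theta_0$. Take $\mathcal H$, which we may assume closed under negation, for a narrow symmetric interval with $\rho_0$ in its interior. For $\theta$ near $\theta_0$, a large $[-\rho,\rho]$-minimal matrix is then, up to sign, permutation and switching, some $D_n(B,B')$ with an eigenvalue above $\rho$.

If $B^\infty\not\le\rho_0$, then some fixed $B^m$ has an eigenvalue above $\rho$ for all $\theta$ near $\theta_0$, and minimality gives $n<m$. So we may assume that $B^\infty\le\rho_0$, and likewise for $B'$. In particular $G_B$ and $G_{B'}$ are regular at $\rho_0$. Put
\[
q_B=\frac{G_B(\rho)-1/z}{z-G_B(\rho)},\qquad\text{so that}\qquad G_B(\rho)=\frac{1/z+zq_B}{1+q_B},\qquad q_{B^n}=\theta^{-n}q_B .
\]
Call $B$ \emph{critical} if $G_B(\rho_0)=z_0$. Since $G_B$ is decreasing, we then have $q_B\sim c/(\theta-\theta_0)$ for some $c>0$. Otherwise $q_B$ is bounded near $\theta_0$. When $g_B(\rho)$ and $g_{B'}(\rho)$ are both less than $z$, rule (G2) becomes
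\begin{equation}\label{E:q}
D_n(B,B')\not\le\rho\iff q_Bq_{B'}>\theta^{n-1}.
\end{equation}
Note that using $\log\theta$ for $\log\theta_0$ in the definition of $L$ changes it by $o(1)$. Let $B_0$ be the graph in Table \ref{Ta:heads} for $\theta_0$. It is critical and bipartite, and its eigenvalues are less than $\rho_0$.

For $\theta>\theta_0$, the criterion \eqref{E:q} applies and gives $n\le2L+O(1)$. It also shows that $D_n(B_0,B_0)\not\le\rho$ for some $n=2L-O(1)$. Since $B_0^\infty$ lies in $[-\rho,\rho]$, any minimal submatrix of this matrix has order greater than $n$.

Let $\theta<\theta_0$. If neither $B$ nor $B'$ is critical, then \eqref{E:q} gives $n=O(1)$. If $B$, say, is critical, then $q_B<-1$. Let $j$ be least with $\theta^{-j}q_B\ge-1$, so that $j=L+O(1)$. The number $G_{B^i}(\rho)$ is positive and finite for $i<j$, but negative or infinite for $i=j$. By (G1), $B^{j-1}\le\rho$ and $B^{j+1}\not\le\rho$. Minimality therefore gives $n\le j$. For the lower bound take $B=B_0$. A minimal submatrix of $B_0^{j+1}$ is connected, meets $B_0$, and is not contained in $B_0^{j-1}$. So its order is at least $j$. \qed

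\end{document}
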